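# The size of CAT(0) models of collapsible complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A compact polyhedron is collapsible if and only if it carries a CAT(0) polyhedral metric. We determine the cost of passing from one structure to the other. The new tool is an isoperimetric inequality for CAT(0) complexes that does not depend on the shapes of the cells. Our conclusions are:

1. In each dimension $d\ge2$, some collapsible complexes with $N$ faces need $2^{\Omega(N)}$ faces in every homeomorphic CAT(0) polytopal complex.
2. This order is sharp: $2^{O(N)}$ unit cubes always suffice.
3. In the opposite direction, one barycentric subdivision makes every CAT(0) polytopal complex non-evasive.

## 1 Introduction

Nonpositive curvature and collapsibility are two strong reasons for a complex to be contractible, one metric and one combinatorial. White [Wh] connected them in dimension two, and Crowley [Cr] treated equilateral 3-pseudomanifolds. In arbitrary dimension the following is known.

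- (a) A CAT(0) complex with convex stars is collapsible (Adiprasito–Benedetti [AB1]).
- (b) Without that hypothesis, a CAT(0) complex still has a collapsible barycentric subdivision (Adiprasito–Funar [AF2]).
- (c) Every collapsible complex is PL homeomorphic to a CAT(0) cube complex (Adiprasito–Funar [AF1, Theorem 2]).

So the two notions single out the same polyhedra. Collapsibility, however, concerns a given triangulation, and its uses in enumeration and algorithms depend on the number of faces. Can the curvature criterion certify the collapsibility of a polyhedron about as economically as a sequence of collapses can?

We show that it cannot. The obstruction is the following inequality, in which no metric quantity appears.

**Theorem 1** (Theorem 3.1.1). *Let $C$ be a $d$-dimensional CAT(0) simplicial complex, $d\ge2$, with euclidean or hyperbolic simplices of arbitrary shapes. If $c$ is an integral $d$-chain, then*
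$$\|c\|_\infty\le \frac{d!}{2}\,\|\partial c\|_1 .$$

Here $\|\cdot\|_\infty$ is the largest absolute value of a coefficient, and $\|\cdot\|_1$ is the sum of the absolute values. Collapsible complexes can violate this inequality by an exponential factor, and changing the triangulation does not help.

A *CAT(0) model* of a complex $K$ is a piecewise euclidean or piecewise hyperbolic CAT(0) polytopal complex homeomorphic to $K$. The homeomorphism need not be PL.

**Theorem 2** (Theorems 3.2.1 and 3.3.2). *For every $d\ge2$ there are constants $1<a_d<b_d$ with the following properties.*

1. *For all large $N$, some non-evasive simplicial $d$-complex with at most $N$ faces has no CAT(0) model with fewer than $a_d^N$ faces.*
2. *Every collapsible $d$-complex with $N$ faces is PL homeomorphic to a CAT(0) cube complex with at most $b_d^N$ cubes.*

**Corollary 3** (Corollary 3.2.2). *The complexes in Theorem 2(1) need $\Omega(N)$ barycentric subdivisions before they admit a piecewise euclidean or hyperbolic CAT(0) metric.*

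The existence statement in Theorem 2(2) is (c). We give an explicit construction in order to control its size. The reverse passage is far cheaper.

**Theorem 4** (Theorem 3.4.1). *The first barycentric subdivision of every CAT(0) polytopal complex is non-evasive.*

This sharpens (b), which together with Welker's theorem [We] gives non-evasiveness only after a further subdivision.

These results fall short of the two larger problems behind this subject. One is Gromov's question whether a fixed manifold has only exponentially many triangulations, cf. [ALSY]. The other is Karp's evasiveness conjecture for graph properties, cf. [KSS]. Neither is settled here.

## 2 Basic notions

### 2.1 Polytopal complexes

Let $M_\kappa$ be the model space of curvature $\kappa$. Put $D_\kappa=\pi/\sqrt\kappa$ if $\kappa>0$, and $D_\kappa=\infty$ otherwise.

An *$M_\kappa$-complex* is a finite family of convex polytopes of $M_\kappa$, glued along isometries of faces, so that any two are disjoint or meet in a common face. Spherical polytopes are required to lie in open hemispheres. The complex carries its length metric, and distinct components are at infinite distance. Faces are always nonempty.

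The barycentric subdivision $\operatorname{sd}C$ is the order complex of the face poset of $C$. We write $\operatorname{fl}(\sigma)$ for the number of maximal chains of faces of a polytope $\sigma$. For a $(d-1)$-simplex this number is $d!$.

The *link* $\operatorname{Lk}(\sigma,C)$ is the $M_1$-complex of unit directions normal to $\sigma$. Its faces $\operatorname{Lk}(\sigma,\tau)$ correspond to the faces $\tau\supsetneq\sigma$ of $C$.

### 2.2 CAT(κ) spaces and convex faces

We use the following facts from Bridson–Haefliger [BH].

- **(F1)** In a CAT($\kappa$) space, a local geodesic of length less than $D_\kappa$ is a shortest path. In a triangle of perimeter less than $2D_\kappa$, each angle is at most its comparison angle [II.1.4, II.1.7].
- **(F2)** The derivative of $d(u,\cdot)$ along a geodesic leaving $p\ne u$ is minus the cosine of its angle with $[p,u]$, provided $d(u,p)<D_\kappa$ [II.3.6].
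- **(F3)** In a CAT(0) space, let $p$ be the point of a compact convex set $A$ nearest to $x\notin A$. Then $\angle_p(x,y)\ge\pi/2$ for all $y\in A\setminus\{p\}$ [II.2.4].
- **(F4)** In a CAT($\kappa$) $M_\kappa$-complex, all links are CAT(1). The space of directions at a relative interior point of $\sigma$ is the spherical join $S^{\dim\sigma-1}*\operatorname{Lk}(\sigma,C)$. Angles are distances in this join, truncated at $\pi$ [I.7, II.5].
- **(F5)** A simply connected cube complex whose vertex links are flag is CAT(0) (Gromov) [II.4.1, II.5.20].

**Lemma 2.2.1.** *Let $C$ be a CAT($\kappa$) $M_\kappa$-complex. Every face $\tau$ is isometrically embedded, hence convex. If $d(u,\tau)<D_\kappa/2$, then $\tau$ has a unique point nearest to $u$.*

*Proof.* The interior of a maximal face is open in $C$. A segment between two of its interior points is therefore a local geodesic, and a shortest path by (F1). By continuity, the same holds for all segments of that face, and so for those of its faces.

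Suppose that two points of $\tau$ were nearest to $u$, at distance $t<D_\kappa/2$. Discs of radius $t$ in the model plane are strictly convex. By comparison, the midpoint of the two points would be closer to $u$. ∎

### 2.3 Collapsibility and non-evasiveness

An *elementary collapse* removes a pair of faces $\sigma\subsetneq\Sigma$, where $\Sigma$ is the only face properly containing $\sigma$. A complex is *collapsible* if elementary collapses reduce it to a vertex.

A simplicial complex is *non-evasive* if it is a point, or if some vertex has non-evasive link and non-evasive deletion. Cones are non-evasive, and non-evasive complexes are collapsible. The barycentric subdivision of a collapsible simplicial complex is non-evasive [We].

## 3 Curvature, collapses and the number of faces

### 3.1 An isoperimetric inequality without shapes

In euclidean space, the winding number of a polyhedral cycle about a point is bounded by counting its crossings with a line. In a CAT(0) complex, the faces seen from a point need not look straight. However, each of them lies in a hemisphere of directions, and this suffices to straighten the picture.

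**Theorem 3.1.1.** *Let $C$ be a CAT(0) $M_\kappa$-complex, with $\kappa\le0$ and dimension $d\ge2$. Let $c$ be an integral cellular $d$-chain, and put $z=\partial c$. Then every $d$-face $\Sigma$ satisfies*
$$|c(\Sigma)|\le\frac12\sum_{\dim\sigma=d-1}|z(\sigma)|\operatorname{fl}(\sigma).$$

*Proof.* Fix an interior point $x$ of $\Sigma$. Its space of directions is the unit sphere $S^{d-1}$. Let
$$\ell:C\setminus\{x\}\to S^{d-1}$$
send $y$ to the initial direction of $[x,y]$. By (F1), this map is continuous. The proof has three parts.

**Part (I).** *The map $\ell$ has degree $\pm c(\Sigma)$ on $z$.*

The chain $c-c(\Sigma)\Sigma$ avoids $x$. So $z$ is homologous in $C\setminus\{x\}$ to $c(\Sigma)\,\partial\Sigma$. In turn, $\partial\Sigma$ is homologous to a small sphere about $x$, which $\ell$ maps homeomorphically onto $S^{d-1}$.

**Part (II).** *On the $(d-1)$-skeleton, $\ell$ is homotopic to a map that is straight on each simplex of the barycentric subdivision.*

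Let $\sigma$ be a face of dimension less than $d$. Let $p$ be its point nearest to $x$, and put $\nu(\sigma)=\ell(p)$. Write $H(\sigma)$ for the open hemisphere centered at $\nu(\sigma)$. We claim that
$$\ell(\sigma)\subset H(\sigma).\tag{1}$$
Take $y\in\sigma\setminus\{p\}$. By (F3) and (F1), the euclidean comparison triangle of $x,p,y$ has angle at least $\pi/2$ at $p$. Its angle at $x$ is therefore acute. Using (F1) again, $\angle_x(p,y)<\pi/2$, which proves (1).

A point $y$ of the subdivided skeleton has barycentric coordinates $\lambda_0,\dots,\lambda_j>0$ with respect to a chain $\sigma_0\subsetneq\dots\subsetneq\sigma_j$. Set
$$g(y)=\frac{\sum_i\lambda_i\,\nu(\sigma_i)}{\big\|\sum_i\lambda_i\,\nu(\sigma_i)\big\|}.$$
All the vectors $\nu(\sigma_i)$ lie in $\ell(\sigma_j)$, and hence in $H(\sigma_j)$. So $g$ is well defined and continuous, and $g(y)\in H(\sigma_j)$. By (1), also $\ell(y)\in H(\sigma_j)$. Thus $g$ and $\ell$ are never antipodal, and they are homotopic.

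**Part (III).** *Counting preimages.*

Let $\delta$ be a $(d-1)$-simplex of the subdivided skeleton. Either $g(\delta)$ lies in a great subsphere, or $g$ maps $\delta$ homeomorphically onto a spherical simplex inside an open hemisphere.

Choose $w\in S^{d-1}$ so that $w$ and $-w$ avoid all these subspheres and the boundaries of all these simplices. The degree of $g$ on $z$ is a signed count of the simplices covering $w$, where a simplex of $\operatorname{sd}\sigma$ has weight $z(\sigma)$. It is also such a count for $-w$.

No simplex covers both points, and $\operatorname{sd}\sigma$ has $\operatorname{fl}(\sigma)$ simplices of dimension $d-1$. Adding the two counts gives
$$2|c(\Sigma)|\le\sum_\sigma|z(\sigma)|\operatorname{fl}(\sigma).\qquad∎$$

### 3.2 Collapsible complexes without small models

We apply the inequality to a telescope of maps of degree two. Repeated doubling is a classical source of large fillings. See Hass–Snoeyink–Thurston [HST] for a related phenomenon for spanning discs of unknots.

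Fix a triangulated Möbius band $M$ in which the core circle is a subcomplex, disjoint from the boundary and with the same number of edges as the boundary. Fix also a triangulated disc $D$ whose boundary $\alpha_0$ has that many edges.

Take copies $M_1,\dots,M_m$ of $M$, and call their boundaries $\alpha_1,\dots,\alpha_m$. Identify the core of $M_i$ with $\alpha_{i-1}$. Choosing $M$ fine enough that its core is an induced subcomplex, we obtain a simplicial complex
$$T_m=D\cup M_1\cup\dots\cup M_m .$$

A triangulated Möbius band collapses onto its core. Indeed, remove its triangles along a spanning tree of the dual graph of the band cut along the core, starting from a boundary edge. What remains is the core with trees attached. Hence $T_m$ collapses to $D$, and then to a vertex.

Cutting $M_i$ along its core gives an annulus. Orienting these annuli, we obtain chains with
$$\partial[M_i]=\alpha_i-2\alpha_{i-1},\qquad \partial[D]=\alpha_0 .$$
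Therefore the chain
$$c_m=2^m[D]+\sum_{i=1}^m2^{m-i}[M_i]\tag{2}$$
has boundary $\alpha_m$, and all its coefficients are nonzero.

Let $K_m^d$ be the barycentric subdivision of the $(d-2)$-fold suspension of $T_m$. Suspension preserves collapsibility, so $K_m^d$ is non-evasive. It has at most $A_d(m+1)$ faces, for a constant $A_d$.

**Theorem 3.2.1.** *Let $X$ be any CAT(0) model of $K_m^d$. Then $\operatorname{sd}X$ has at least $2^{m+1}$ faces of dimension $d-1$. In particular, $X$ has at least $2^{(m+1)/d}$ faces.*

*Proof.* Write $K=K_m^d$, and identify $X$ with $K$ as a topological space. Then $X$ has dimension $d$.

Let $S$ be the iterated suspension of $\alpha_m$, which is a $(d-1)$-sphere. Suspending (2) gives a $d$-chain $c$ of $K$ whose boundary is the fundamental cycle of $S$. This chain is nonzero on every $d$-simplex. Its coefficients on the suspension of $D$ are $\pm2^m$.

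*The sphere $S$ is a subcomplex of $X$.* Consider the set
$$Z=\{x: H_d(K,K\setminus\{x\})=0\}.$$
At a point outside $S$, the chain $c$ gives a nonzero local homology class. So $Z\subset S$. Each $(d-1)$-simplex of $S$ lies in exactly one $d$-simplex of $K$, so its interior lies in $Z$. Thus $S$ is the closure of $Z$.

Local homology is constant on each open cell of $X$. Hence $Z$ is a union of open cells of $X$, and its closure is a subcomplex.

*The filling of $S$ in $X$ has a large coefficient.* The fundamental cycle $z$ of $S$ in $X$ has coefficient $\pm1$ on each $(d-1)$-face of $S$. Since $X$ is contractible, $z=\partial c'$ for a cellular chain $c'$. Moreover, $H_d(X,S)\cong H_{d-1}(S)\cong\mathbb Z$. So $c$ and $c'$ represent the same relative class, up to sign.

The $(d-1)$-skeleton of $X$ cannot contain an open $d$-simplex of $K$. We may therefore choose a point interior both to a $d$-face $\Sigma$ of $X$ and to a $d$-simplex in the suspension of $D$. Comparing local homology classes at this point gives $|c'(\Sigma)|=2^m$.

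Theorem 3.1.1 now yields
$$\sum_{\sigma\subset S,\ \dim\sigma=d-1}\operatorname{fl}(\sigma)\ \ge\ 2^{m+1}.\tag{3}$$
The left side counts the $(d-1)$-faces of $\operatorname{sd}S$. Each of them is a chain of $d$ faces of $X$, which gives the last claim. ∎

Taking $m=\lfloor N/A_d\rfloor-1$ proves Theorem 2(1).

**Corollary 3.2.2.** *If $\operatorname{sd}^jK_m^d$ admits a piecewise euclidean or hyperbolic CAT(0) metric, then*
$$j\ge \frac{m}{\log_2 d!}-O_d(1).$$

*Proof.* The number $s_d$ of $(d-1)$-faces of $S$ in $K_m^d$ does not depend on $m$. For $X=\operatorname{sd}^jK_m^d$, the left side of (3) equals $s_d(d!)^{j+1}$. ∎

### 3.3 Cubical collars

As in [AF1], we build a cubical model by reversing the collapses one at a time. Each step attaches a collar along a ball that is usually far from convex. The next lemma does this at the price of a constant factor.

**Lemma 3.3.1.** *Let $X$ be a finite CAT(0) cube complex, and let $\Gamma$ be a subcomplex of dimension at most $k$. There is a CAT(0) cube complex $X'=X\cup Y$, with $X\cap Y=\Gamma$, such that:*

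1. *$X'$ has at most $B_k$ times as many cubes as $X$, where $B_k=1+3^k\cdot3^{3^k}$.*
2. *The identity of $\Gamma=\Gamma\times\{0\}$ extends to a PL homeomorphism $\Gamma\times[0,1]\to Y$. It maps $\Gamma\times\{1\}$, and $\tau\times[0,1]$ for each cube $\tau$ of $\Gamma$, onto subcomplexes.*

*Proof.* Let $F$ be the set of cubes of $\Gamma$, ordered by inclusion. Identify $X$ with $X\times\{0\}$ inside the cube complex $X\times[0,1]^F$. Define the subcomplex
$$Y=\{(x,t)\in\Gamma\times[0,1]^F:\ \operatorname{supp}t\text{ is a chain, and }x\text{ lies in all its members}\}.$$

**Part (I).** *The size.*

A cube of $Y$ outside $\Gamma$ is determined by three data:

- the largest member $\tau$ of its chain;
- a face of $\tau$, in which $x$ varies;
- for each face of $\tau$, whether the corresponding coordinate of $t$ is $0$, is $1$, or varies.

Since $\tau$ has at most $3^k$ faces, this proves (1).

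**Part (II).** *The curvature.*

Scaling $t$ to $0$ deformation retracts $X'$ onto $X$. By (F5), it remains to check that the vertex links are flag.

A vertex of $X'$ has the form $(v,\mathbf 1_Q)$, where $Q$ is a possibly empty chain of cubes of $\Gamma$ containing $v$. The vertices of its link are certain edges of $X$ at $v$, and certain elements of $F$. A set $E$ of edges and a set $T\subset F$ span a cube of $X'$ exactly when both of the following hold:

- $E$ spans a cube $\sigma$ of $X$, where $\sigma=v$ if $E$ is empty;
- $Q\cup T$ is a possibly empty chain, all of whose members contain $\sigma$.

Suppose that the elements of $E\cup T$ are pairwise adjacent in the link. If $Q\cup T$ is empty, they span a cube because the links of $X$ are flag.

Otherwise, the members of $Q\cup T$ are pairwise comparable, so they form a chain. Its smallest member $\tau$ contains $v$ and every edge of $E$. Any set of edges of $\tau$ at $v$ spans a face of $\tau$, and this face lies in all members of the chain. So the link is flag.

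**Part (III).** *The PL type.*

There is a support-preserving PL homeomorphism from $[0,1]^F$ onto the simplex $\{t\ge0,\ \sum t_\sigma\le1\}$. It fixes $0$, sends $\mathbf 1_Q$ to $\mathbf 1_Q/|Q|$, and is linear on the simplices spanned by $0$ and the indicators of nested sets. We use it to regard $t$ as a point of this simplex. The *top* of $Y$, given by $\max t_\sigma=1$, is a subcomplex, and it becomes the set $\sum t_\sigma=1$.

For $\tau\in F$, let $Y_\tau$ consist of the points of $Y$ for which $x\in\tau$ and $\operatorname{supp}t$ consists of faces of $\tau$. These subcomplexes cover $Y$, and $Y_\tau\cap Y_\rho=Y_{\tau\cap\rho}$.

Identify $\tau$ with $[-1,1]^j$, and let $b(\sigma)$ be the center of a face $\sigma$. Put
$$y=\sum_\sigma t_\sigma b(\sigma),\qquad s=\sum_\sigma t_\sigma .$$
The vectors $t$ supported on chains of faces of $\tau$ form the cone over $\operatorname{sd}\tau$. So $t\mapsto(y,s)$ identifies them with the pyramid $\{|y_i|\le s\le1\}$.

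The point $x$ lies in every member of $\operatorname{supp}t$ if and only if $x_i=\operatorname{sign}y_i$ whenever $y_i\ne0$. Equivalently, $x$ is the point of $\tau$ nearest to $x+y$. Consequently,
$$(x,t)\longmapsto(x+y,\ s)$$
is a PL homeomorphism from $Y_\tau$ onto the frustum
$$\{(w,s):\ 0\le s\le1,\ |w_i|\le1+s\}.$$
It takes $\tau$ to the bottom facet, and the top of $Y_\tau$ to the top facet. For the facet $\rho=\{x_i=\pm1\}$ of $\tau$, it takes $Y_\rho$ to the side facet $w_i=\pm(1+s)$.

Thus the cubes $\tau$, the sets $Y_\tau$ and their tops decompose $Y$ into PL balls, with the same face poset as $\Gamma\times[0,1]$. Extending the identity of $\Gamma$ over these balls by coning, in order of increasing dimension, proves (2). ∎

**Theorem 3.3.2.** *Every collapsible polytopal $d$-complex $C$ with $N$ faces is PL homeomorphic to a CAT(0) cube complex with at most $B_{d-1}^{N/2}$ cubes. The homeomorphism maps faces onto subcomplexes.*

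*Proof.* Reverse the collapses to obtain
$$C_0\subset C_1\subset\dots\subset C_r=C,$$
where $C_0$ is a vertex and $r=(N-1)/2$. Suppose that $h:C_i\to X$ is a PL homeomorphism onto a CAT(0) cube complex, and that it maps faces onto subcomplexes.

Let $C_{i+1}$ arise by adding the pair $\sigma\subsetneq\Sigma$. Then $\Lambda=\Sigma\cap C_i$ is the boundary of $\Sigma$ minus the interior of the facet $\sigma$. It is a PL ball with boundary $\partial\sigma$.

By standard PL topology [RS, Chapter 3], the identity of $\Lambda$ extends to a PL homeomorphism $\Sigma\to\Lambda\times[0,1]$. This homeomorphism takes $\sigma$ onto
$$(\Lambda\times\{1\})\cup(\partial\Lambda\times[0,1]).$$

Apply Lemma 3.3.1 to $\Gamma=h(\Lambda)$. By part (2) of the lemma, $h$ extends to a PL homeomorphism $C_{i+1}\to X'$ that maps both $\Sigma$ and $\sigma$ onto subcomplexes. By part (1), the number of cubes grows by a factor of at most $B_{d-1}$. ∎

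### 3.4 One subdivision gives non-evasiveness

Ordering faces by distance and then passing to a hemisphere in a link is the strategy used for convex complexes in [AB2]. The formulation below, with open balls, is inherited by links without any change.

**Theorem 3.4.1.** *Let $C$ be a CAT($\kappa$) $M_\kappa$-complex. Let $u\in C$ and $0<r\le D_\kappa/2$. Then the order complex of*
$$P(C,u,r)=\{\tau\in C:\ d(u,\tau)<r\}$$
*is non-evasive. In particular, $\operatorname{sd}C$ is non-evasive if $\kappa\le0$.*

*Proof.* We argue by induction on $\dim C$. In dimension $0$, the poset has one element.

By Lemma 2.2.1, each $\tau\in P(C,u,r)$ has a unique point $m(\tau)$ nearest to $u$. Group the faces into classes according to the value of $m$. We delete the classes in order of decreasing distance from $u$, breaking ties arbitrarily.

The last class consists of the faces containing $u$. It has a smallest element, so its order complex is a cone. It therefore suffices to show that all other faces can be deleted at moments when their links are non-evasive.

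Consider the class of a point $p\ne u$, and put $t=d(u,p)$. Let $\sigma$ be the face containing $p$ in its relative interior. Then $\sigma$ is the smallest member of the class. When we reach this class, all remaining faces are at distance at most $t$ from $u$.

*The faces other than $\sigma$.* Delete these first, in any order. Let $\tau$ be one of them. A remaining face $\rho\subset\tau$ has distance exactly $t$ from $u$. Uniqueness of $m(\tau)$ forces $p\in\rho$, so $\sigma\subset\rho$. Hence $\sigma$ is comparable with every vertex in the link of $\tau$, and that link is a cone.

*The face $\sigma$.* By the same argument, no proper face of $\sigma$ remains. The faces properly containing $\sigma$ at distance exactly $t$ have just been deleted. So the link of $\sigma$ is now the order complex of
$$Q=\{\tau\supsetneq\sigma:\ d(u,\tau)<t\}.$$

Let $\xi$ be the direction of $[p,u]$ at $p$. We claim that $\tau\supsetneq\sigma$ belongs to $Q$ if and only if some direction of $\tau$ at $p$ makes an acute angle with $\xi$.

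Such a direction decreases the distance to $u$, by (F2). Conversely, let $q\in\tau$ satisfy $d(u,q)<t$. The triangle $u,p,q$ has perimeter less than $4t<2D_\kappa$, and its comparison angle at $p$ is acute. By (F1), the direction of $[p,q]$ makes an acute angle with $\xi$. This proves the claim.

Since $p$ minimizes the distance on $\sigma$, (F2) shows that no direction tangent to $\sigma$ makes an acute angle with $\xi$. In the join of (F4), this means that $\xi$ lies in $L=\operatorname{Lk}(\sigma,C)$.

A direction of $\tau$ has the form $(\cos\varphi)\,a+(\sin\varphi)\,\eta$, with $a$ tangent to $\sigma$, $\eta\in\operatorname{Lk}(\sigma,\tau)$ and $0\le\varphi\le\pi/2$. The cosine of its angle with $\xi$ is
$$\sin\varphi\,\cos\min\{\pi,d_L(\xi,\eta)\}.$$
Thus $\tau\in Q$ exactly when $d_L(\xi,\operatorname{Lk}(\sigma,\tau))<\pi/2$. In other words,
$$Q\cong P(L,\xi,\pi/2).$$
The complex $L$ is CAT(1) and has smaller dimension than $C$. By induction, the order complex of $Q$ is non-evasive.

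For $\kappa\le0$, taking $r=\infty$ gives the statement about $\operatorname{sd}C$. ∎

**Remark 3.4.2.** The complexes $K_m^d$ are not manifolds, and for top-dimensional chains in a manifold the inequality of Theorem 1 gives no obstruction. We do not know whether some collapsible triangulated balls need exponentially large CAT(0) subdivisions.
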